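\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\Lp}{L^{p(\cdot)}}

\begin{document}

\title[Greedy bases for arbitrary exponents]{Democracy functions and greedy bases in variable Lebesgue spaces with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz-Uribe, Hern\'andez and Martell found the democracy functions of admissible wavelets in $\Lp(\R^n)$ when the maximal operator is bounded. We obtain their formulas for every wavelet basis that is unconditional, and for decaying wavelets under the Muckenhoupt condition alone. For every measurable exponent we then determine whether $\Lp(\R^n)$ has an unconditional basis, and the best democracy functions and Lebesgue constants that such a basis can have. Finally, we show that a variable Lebesgue space over a $\sigma$-finite measure has a greedy basis only if it is isomorphic to $\ell^q$ or $L^q[0,1]$.
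\end{abstract}

\maketitle

\section{Introduction}

Consider a Banach space $X$ with a basis $B=\{b_j\}_{j\ge1}$, always normalized so that $\|b_j\|_X=1$, and write $b_j^*$ for the coefficient functionals. Given $f\in X$, let $\sigma_N(f)$ be the distance from $f$ to the set of linear combinations of $N$ elements of $B$. The greedy algorithm approximates $f$ by the sum $G_N(f)$ of the $N$ largest terms $b_j^*(f)b_j$. Its efficiency is measured by the Lebesgue constant $\Lambda_N$, the least number such that
\[ \|f-G_N(f)\|_X\le \Lambda_N\,\sigma_N(f) \]
for every $f$ and every way of breaking ties. The basis is greedy if $\Lambda_N$ is bounded. By a theorem of Konyagin and Temlyakov~\cite{KT}, this happens exactly when $B$ is unconditional and its right and left democracy functions
\[ h_r(N)=\sup_{\#\Gamma=N}\Big\|\sum_{j\in\Gamma}b_j\Big\|_X,\qquad
h_l(N)=\inf_{\#\Gamma=N}\Big\|\sum_{j\in\Gamma}b_j\Big\|_X \]
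are comparable. We use the same notation for any biorthogonal system.

The Haar system is greedy in $L^q$, $1<q<\infty$~\cite{Tem}. Wavelets are not greedy in other Orlicz spaces~\cite{GHM}, nor, as Kopaliani~\cite{Kop1} showed on the line, in the variable Lebesgue spaces $\Lp$. Let $p_-$ and $p_+$ be the essential infimum and supremum of $\pp$. Cruz-Uribe, Hern\'andez and Martell~\cite[Theorem~1.1]{CHM} proved that wavelets in $\Lp(\R^n)$ satisfy
\begin{equation}\label{eq:main}
h_r(N)\approx N^{1/p_-},\qquad h_l(N)\approx N^{1/p_+}.
\end{equation}
They assumed that $1<p_-\le p_+<\infty$, that the Hardy--Littlewood maximal operator is bounded on $\Lp(\R^n)$, and that the wavelets are admissible, that is, their square function characterizes $L^q(w)$ for all $1<q<\infty$ and $w\in A_q$.

Our first result dispenses with both the maximal operator and admissibility. It refers to the decay condition
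\begin{equation}\label{eq:decay}
|\psi^l(x)|\le C(1+|x|)^{-n-\gamma}\quad\text{for some }\gamma>0,
\end{equation}
and to the Muckenhoupt condition
\begin{equation}\label{eq:Ap}
\|\chi_Q\|_\pp\|\chi_Q\|_\cpp\le C|Q|\quad\text{for all cubes }Q.
\end{equation}

\begin{theorem}\label{thm:wavelet}
Let $1<p_-\le p_+<\infty$ and let $\Psi=\{\psi^1,\dots,\psi^L\}$ be an orthonormal wavelet family. Then \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\Psi$ is an unconditional basis of $\Lp(\R^n)$;
\item[(b)] $\Psi$ satisfies \eqref{eq:decay} and $\pp$ satisfies \eqref{eq:Ap}.
\end{enumerate}
\end{theorem}

Case (a) contains the theorem of~\cite{CHM}, whose hypotheses imply unconditionality~\cite[Theorem~2.1]{CHM}. Case (b) covers the Haar, spline, Daubechies and Meyer wavelets for a strictly larger class of exponents: \eqref{eq:Ap} is necessary, but not sufficient, for the maximal operator to be bounded (see~\cite{Kop2} and~\cite[Theorem~5.3.4]{DHHR}). For the greedy algorithm with continuous wavelets, \eqref{eq:Ap} is exactly the right condition.

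\begin{cor}\label{cor:leb}
Let $1<p_-<p_+<\infty$. In both cases of Theorem~\ref{thm:wavelet},
\[ \Lambda_N\approx N^{\frac1{p_-}-\frac1{p_+}}. \]
If the $\psi^l$ are continuous and satisfy \eqref{eq:decay}, but \eqref{eq:Ap} fails, then some $f\in\Lp(\R^n)$ has a wavelet expansion whose terms are unbounded in norm, so that $G_1(f)$ does not exist.
\end{cor}

For arbitrary exponents \eqref{eq:main} is false (Remark~\ref{rem:haar}). One may then look for a better basis, and even for regular exponents one may ask if some other basis outperforms wavelets. Our main result answers both questions for unconditional bases, with no assumption on $\pp$. The value $2$ turns out to be exceptional. Let $p_-^*$ and $p_+^*$ be the essential infimum and supremum of $\pp$ on the set $\{x:p(x)\neq2\}$, with $p^*_\pm=2$ if this set is null.

\begin{theorem}\label{thm:all}
Let $\pp:\R^n\to[1,\infty)$ be measurable. Then $\Lp(\R^n)$ has an unconditional basis if and only if $1<p_-\le p_+<\infty$. In that case every unconditional basis satisfies
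\begin{equation}\label{eq:all}
h_r(N)\gtrsim N^{1/p_-^*},\qquad h_l(N)\lesssim N^{1/p_+^*},\qquad
\Lambda_N\gtrsim N^{\frac1{p_-^*}-\frac1{p_+^*}},
\end{equation}
and there is an unconditional basis for which all three are equivalences.
\end{theorem}

Under \eqref{eq:Ap} we have $p_\pm^*=p_\pm$, so in the setting of~\cite{CHM} no unconditional basis does better than wavelets. Unconditionality cannot be omitted from \eqref{eq:all}. Both points are explained in Remark~\ref{rem:sharp}.

The proof of \eqref{eq:all} is quantitative and works on any measure space. This lets us identify all variable Lebesgue spaces with a greedy basis.

\begin{theorem}\label{thm:greedy}
Let $(\Omega,\mu)$ be $\sigma$-finite, let $\pp:\Omega\to[1,\infty)$ be measurable, and suppose $\Lp(\mu)$ is infinite dimensional. Then $\Lp(\mu)$ has a greedy basis if and only if it is isomorphic to $\ell^q$, $1\le q<\infty$, or to $L^q[0,1]$, $1<q<\infty$. Moreover:
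\begin{enumerate}
\item[(i)] $\Lp(\R^n)$ has a greedy basis if and only if $p(x)\in\{2,q\}$ a.e.\ for some $q\in(1,\infty)$;
\item[(ii)] a Nakano sequence space $\ell^{(p_k)}$ has a greedy basis if and only if $\ell^{(p_k)}=\ell^q$ for some $q\in[1,\infty)$.
\end{enumerate}
\end{theorem}

Albiac, Ansorena, Dilworth and Kutzarova~\cite{AADK} decided when the unit vector basis of a Nakano space is greedy, and proved (ii) when $p_k\to1$. The existence of greedy bases in Nakano spaces is posed as an open problem in the survey~\cite{AAT}; part (ii) solves it for all bounded sequences $(p_k)$. Also closely related are the description of the complemented copies of $\ell^q$ in $\Lp$ by Hern\'andez and Ruiz~\cite{HR} and by Ansorena and Bello~\cite{AB}, and Schechtman's theorem~\cite{Sch} that $\ell^q(\ell^p)$ has no greedy basis when $p\ne q$.

Section~\ref{sec:prelim} collects the tools we need. Theorems~\ref{thm:wavelet}, \ref{thm:all} and~\ref{thm:greedy} are proved in Sections~\ref{sec:wavelet}, \ref{sec:all} and~\ref{sec:greedy}, and Section~\ref{sec:weights} extends the first of them to weighted spaces. Scalars may be real or complex. Unless we say otherwise, the constants implicit in $\lesssim$ and $\approx$ may depend on the space and the basis, but never on $N$ or on the sets of indices. We write $\E$ for expectation.

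\section{Variable Lebesgue spaces}\label{sec:prelim}

\subsection*{Basic properties}
The books~\cite{CF,DHHR} are our references for this material. Let $(\Omega,\mu)$ be $\sigma$-finite and put
\[ \rho_\pp(f)=\int_\Omega|f(x)|^{p(x)}\,d\mu,\qquad
\|f\|_\pp=\inf\{\lambda>0:\rho_\pp(f/\lambda)\le1\}. \]
Counting measure gives the spaces $\ell^{(p_k)}$. To accommodate the conjugate exponent, $1/p+1/p'=1$, we allow the value $\infty$, with $t^\infty=0$ for $t\le1$ and $t^\infty=\infty$ for $t>1$. We write $p_\pm(E)$ for the essential bounds of $\pp$ on $E$, and $\langle f,g\rangle=\int f\bar g\,d\mu$.

Young's inequality $st\le s^p+t^{p'}$ yields H\"older's inequality $\int|fg|\,d\mu\le2\|f\|_\pp\|g\|_\cpp$, and $\|f\|_\pp\approx\sup\{|\langle f,g\rangle|:\|g\|_\cpp\le1\}$ with absolute constants. If $p_+<\infty$, then $\rho_\pp(f/\|f\|_\pp)=1$ for $f\ne0$, and the dual of $\Lp$ is $L^\cpp$. The definition also gives
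\begin{equation}\label{eq:chi}
\mu(E)^{1/p_-(E)}\le\|\chi_E\|_\pp\le\mu(E)^{1/p_+(E)}\qquad\text{if }0<\mu(E)\le1.
\end{equation}
If $v$ is positive and finite and $p<\infty$, multiplication by $v^{1/\pp}$ is an isometry of $\Lp(v\,d\mu)$ onto $\Lp(\mu)$. We call this a change of density.

\begin{lemma}\label{lem:convex}
Let $f_1,\dots,f_m\in\Lp$ vanish outside $E$, and let $1\le q<\infty$. If $p\ge q$ on $E$, then
\[ \Big\|\Big(\sum|f_i|^q\Big)^{1/q}\Big\|_\pp\le\Big(\sum\|f_i\|_\pp^q\Big)^{1/q}. \]
If $p\le q$ on $E$, the reverse inequality holds. In particular, if $\beta\le1/p\le\alpha$ on $E$ and $\|f_i\|_\pp\approx1$, then $\|\max_i|f_i|\|_\pp\lesssim m^\alpha$, and $\|\sum f_i\|_\pp\gtrsim m^\beta$ when the supports are disjoint.
\end{lemma}

\begin{proof}
Normalize so that the numbers $\theta_i=\|f_i\|_\pp^q$ add up to $1$, and write $f_i=\theta_i^{1/q}g_i$ with $\|g_i\|_\pp=1$. If $p\geq q$, convexity gives $(\sum\theta_i|g_i|^q)^{p/q}\le\sum\theta_i|g_i|^p$. If $p\le q$, concavity gives the opposite inequality, and $\rho_\pp(g_i)=1$. Now integrate. For the last assertion take $q=1/\alpha$ and $q=1/\beta$; it is trivial when $\alpha\notin(0,1]$ or $\beta\le0$.
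\end{proof}

\subsection*{Unconditional bases}
Let $p_+<\infty$ and let $B$ be an unconditional basis of $\Lp$. Regard $b_j^*$ as a function in $L^\cpp$. There is then a constant $K$ such that, for all finite sets $J$ and all $|\eta_j|\le1$,
\begin{equation}\label{eq:unc}
\begin{gathered}
\Big\|\sum_{j\in J}\eta_j\langle f,b_j^*\rangle b_j\Big\|_\pp\le K\|f\|_\pp,\qquad
\Big\|\sum_{j\in J}\eta_j\langle g,b_j\rangle b_j^*\Big\|_\cpp\le K\|g\|_\cpp,\\
\|b_j\|_\pp\le K,\qquad \|b_j^*\|_\cpp\le K,\qquad\langle b_j,b_j^*\rangle=1,\qquad
\langle f,g\rangle=\sum_j\langle f,b_j^*\rangle\langle b_j,g\rangle .
\end{gathered}
\end{equation}
These properties are symmetric in $(\pp,b_j)$ and $(\cpp,b_j^*)$. The next lemma shows that democracy is governed by the location of the products $b_jb_j^*$.

\begin{lemma}\label{lem:disjoint}
Let $\#\Gamma=N$ and let $\{F_j\}_{j\in\Gamma}$ be disjoint sets on which $\beta\le1/p\le\alpha$. If $\int_{F_j}|b_jb_j^*|\,d\mu\ge\eta>0$ for all $j\in\Gamma$, then
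\[ N^\beta\lesssim\Big\|\sum_{j\in\Gamma}b_j\Big\|_\pp\lesssim N^\alpha, \]
with constants that depend only on $K$ and $\eta$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|b_j\chi_{F_j}\|_\pp\approx1$. So by Lemma~\ref{lem:convex} the function $h=\sum_\Gamma|b_j|\chi_{F_j}$ satisfies $N^\beta\lesssim\|h\|_\pp\lesssim N^\alpha$. For scalars $z_j$ and independent random signs $\varepsilon_j$ we have $\max|z_j|\le\E|\sum\varepsilon_jz_j|$. Together with \eqref{eq:unc}, this gives $\|h\|_\pp\le K\|\sum_\Gamma b_j\|_\pp$. For the same reason, if $\|g\|_\cpp\le1$, then
\[ \eta\sum_{j\in\Gamma}|\langle g,b_j\rangle|
\le\int h\,\max_{j\in\Gamma}|\langle g,b_j\rangle b_j^*|\,d\mu\le2K\|h\|_\pp. \]
The upper bound follows by duality.
\end{proof}

\subsection*{Lebesgue constants}
The following lemma is known; see~\cite{Woj} for unconditional bases and~\cite{BBGHO} in general. We include the short argument.

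\begin{lemma}\label{lem:leb}
Every infinite normalized biorthogonal system satisfies $\Lambda_N\ge h_r(N)/h_l(N)$. Suppose that $0<\beta\le\alpha$ and that, for all finite $\Gamma\neq\emptyset$, all $|\eta_j|\le1$ and all $f\in X$,
\begin{equation}\label{eq:squeeze}
\Big\|\sum_{j\in\Gamma}\eta_jb_j\Big\|_X\lesssim(\#\Gamma)^\alpha,\qquad
\min_{j\in\Gamma}|b_j^*(f)|\lesssim(\#\Gamma)^{-\beta}\|f\|_X.
\end{equation}
If $\beta<\alpha$, or if the system is an unconditional basis, then $\Lambda_N\lesssim N^{\alpha-\beta}$.
\end{lemma}

For an unconditional basis, \eqref{eq:squeeze} follows at once from $h_r(N)\lesssim N^\alpha$ and $h_l(N)\gtrsim N^\beta$.

\begin{proof}
Given sets $\Gamma_1,\Gamma_2$ of cardinality $N$, apply the definition of $\Lambda_N$ to the sum of $2N$ elements $b_j$ that include those indexed by $\Gamma_1\cup\Gamma_2$. This gives $\|\sum_{\Gamma_1}b_j\|_X\le\Lambda_N\|\sum_{\Gamma_2}b_j\|_X$.

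Now let $P_\Gamma f=\sum_\Gamma b_j^*(f)b_j$. If $\beta<\alpha$, arrange these terms by decreasing size and group those of rank between $2^i$ and $2^{i+1}-1$. By \eqref{eq:squeeze} this group has norm $\lesssim2^{i(\alpha-\beta)}\|f\|_X$, so $\|P_\Gamma\|\lesssim(\#\Gamma)^{\alpha-\beta}$. For an unconditional basis this bound is clear. Suppose $G_N(f)=P_\Gamma f$ and $y=P_{\Gamma'}y$, where $\#\Gamma'=N$. Then
\[ f-G_N(f)=(f-y)-P_{\Gamma\cup\Gamma'}(f-y)+P_{\Gamma'\setminus\Gamma}f. \]
Let $m=\#(\Gamma'\setminus\Gamma)=\#(\Gamma\setminus\Gamma')$. The coefficients of the last term are at most $\min_{\Gamma\setminus\Gamma'}|b_j^*(f-y)|$, so its norm is $\lesssim m^{\alpha-\beta}\|f-y\|_X$.
\end{proof}

\subsection*{Wavelets}
For a dyadic cube $Q=2^{-i}([0,1)^n+k)$ put $\psi^l_Q(x)=2^{in/2}\psi^l(2^ix-k)$. The family $\Psi$ is an orthonormal wavelet family if these functions form an orthonormal basis of $L^2(\R^n)$. We call it an unconditional basis of $\Lp(\R^n)$ if $\psi_Q^l\in\Lp\cap L^\cpp$ and $\sum\langle f,\psi_Q^l\rangle\psi_Q^l$ converges unconditionally to $f$ for all $f\in\Lp$. The associated normalized system, indexed by $j=(l,Q)$, is
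\begin{equation}\label{eq:bj}
b_j=\psi_Q^l/\|\psi_Q^l\|_\pp,\qquad b_j^*=\|\psi_Q^l\|_\pp\,\psi_Q^l,\qquad\text{so that}\qquad|b_jb_j^*|=|\psi_Q^l|^2.
\end{equation}
We denote by $Q^{(k)}$ the $k$th dyadic ancestor of $Q$, and by $3Q$ the concentric cube with three times the side length.

\section{Proof of Theorem~\ref{thm:wavelet}}\label{sec:wavelet}

In this section $1<p_-\le p_+<\infty$. We first show, separately in the two cases, that
\begin{equation}\label{eq:bounds}
N^{1/p_+}\lesssim\Big\|\sum_{j\in\Gamma}b_j\Big\|_\pp\lesssim N^{1/p_-}\qquad\text{whenever }\#\Gamma=N.
\end{equation}
We then show that these bounds are attained. Case (a) combines Lemma~\ref{lem:disjoint} with the lighted cubes of~\cite{GHM}.

\begin{prop}\label{prop:a}
In case {\rm(a)}, \eqref{eq:bounds} holds.
\end{prop}

\begin{proof}
Given a finite family of dyadic cubes, remove from each member $R$ all smaller members and call what remains $R^\circ$. The sets $R^\circ$ are disjoint. Under inclusion the family is a forest, and a forest has more leaves than vertices with two or more children. Hence at least half of the cubes have at most one child, and for these $|R^\circ|\ge|R|/2$.

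For each $l$, the Lebesgue density theorem provides $c_l>0$ and a dyadic cube $R_l$, $|R_l|\le1$, such that $|\psi^l|>c_l$ on at least three quarters of $R_l$. Given $\Gamma$, fix a value of $l$ that occurs in at least $N/L$ of its elements. To such an element $j=(l,Q)$, with $Q=2^{-i}([0,1)^n+k)$, attach the dyadic cube $R=2^{-i}(R_l+k)$. These cubes are distinct, and when $|R^\circ|\ge|R|/2$ we have
\[ \int_{R^\circ}|b_jb_j^*|\,dx=\int_{R^\circ}|\psi_Q^l|^2\,dx\ge c_l^2|R_l|/4. \]
Thus Lemma~\ref{lem:disjoint} applies, with $\beta=1/p_+$ and $\alpha=1/p_-$, to a subset of $\Gamma$ with at least $N/(2L)$ elements. By unconditionality this proves the lower bound. For the upper bound, remove this subset and repeat. After $i$ steps at most $(1-\frac1{2L})^iN$ indices remain, so the resulting upper bounds are dominated by a geometric series with sum $\lesssim N^{1/p_-}$.
\end{proof}

In case (b) no square function characterization is available, and we estimate absolute values directly. We begin with a version of the linearization in~\cite[Proposition~3.5]{CHM} that needs only \eqref{eq:Ap}.

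\begin{lemma}\label{lem:cubes}
Assume \eqref{eq:Ap}. For every family $\Gamma$ of $N$ dyadic cubes and every $k\ge0$,
\[ \bigg\|\sum_{Q\in\Gamma}\frac{\chi_{3Q^{(k)}}}{\|\chi_Q\|_\pp}\bigg\|_\pp\lesssim(k+1)2^{kn}N^{1/p_-}. \]
\end{lemma}

\begin{proof}
If $E$ is a subset of a cube $Q$, then $|E|\le2\|\chi_E\|_\pp\|\chi_Q\|_\cpp$. So by \eqref{eq:Ap},
\begin{equation}\label{eq:doubling}
\|\chi_E\|_\pp\gtrsim\frac{|E|}{|Q|}\|\chi_Q\|_\pp.
\end{equation}
By Lemma~\ref{lem:convex}, $\|\chi_Q\|_\pp^{p_+}+\|\chi_{Q^{(1)}\setminus Q}\|_\pp^{p_+}\le\|\chi_{Q^{(1)}}\|_\pp^{p_+}$. Applying \eqref{eq:doubling} to the second term, we get $\|\chi_Q\|_\pp\le\theta\|\chi_{Q^{(1)}}\|_\pp$ for a fixed $\theta<1$. Therefore, pointwise,
\[ \sum_{Q\in\Gamma}\frac{\chi_Q}{\|\chi_Q\|_\pp}\le\frac1{1-\theta}\max_{Q\in\Gamma}\frac{\chi_Q}{\|\chi_Q\|_\pp}, \]
and by Lemma~\ref{lem:convex} the right side has norm $\lesssim N^{1/p_-}$. The cube $3Q$ is a union of $3^n$ dyadic translates $Q'$ of $Q$, and $\|\chi_{Q'}\|_\pp\approx\|\chi_Q\|_\pp$ by \eqref{eq:doubling}. Treating each direction of translation separately proves the lemma for $k=0$.

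For general $k$, let $\Gamma_R=\{Q\in\Gamma:Q^{(k)}=R\}$ and $N_R=\#\Gamma_R\le2^{kn}$. The cubes in $\Gamma_R$ are disjoint and $p'\le(p_-)'$. Hence H\"older's inequality, Lemma~\ref{lem:convex} and \eqref{eq:Ap} give
\[ \sum_{Q\in\Gamma_R}\frac1{\|\chi_Q\|_\pp}
\le\frac{2^{kn+1}}{|R|}\sum_{Q\in\Gamma_R}\|\chi_Q\|_\cpp
\le\frac{2^{kn+1}}{|R|}N_R^{1/p_-}\|\chi_R\|_\cpp
\lesssim\frac{2^{kn}N_R^{1/p_-}}{\|\chi_R\|_\pp}. \]
For $0\le i\le kn$ there are at most $2^{-i}N$ cubes $R$ with $2^i\le N_R<2^{i+1}$. By the case $k=0$, their contribution has norm $\lesssim2^{kn}2^{i/p_-}(2^{-i}N)^{1/p_-}$. Summing over $i$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:b}
In case {\rm(b)}, \eqref{eq:bounds} holds, and so does \eqref{eq:squeeze} with $\alpha=1/p_-$ and $\beta=1/p_+$. Moreover, for $j=(l,Q)$ and $m\ge0$,
\begin{equation}\label{eq:tail}
\|b_j^*\|_\cpp\lesssim1,\qquad|b_j|\lesssim\|\chi_Q\|_\pp^{-1},\qquad
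\|b_j\chi_{\R^n\setminus3Q^{(m)}}\|_\pp\lesssim\sum_{k>m}(k+1)2^{-k\gamma}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:decay},
\[ |\psi_Q^l|\lesssim|Q|^{-1/2}\sum_{k\ge0}2^{-k(n+\gamma)}\chi_{3Q^{(k)}}, \]
and outside $3Q^{(m)}$ only the terms with $k>m$ are present. Lemma~\ref{lem:cubes} with $N=1$ gives $\|\psi_Q^l\|_\pp\lesssim|Q|^{-1/2}\|\chi_Q\|_\pp$, and the same holds for $\cpp$, since \eqref{eq:Ap} is symmetric. As $1\le2\|\psi_Q^l\|_\pp\|\psi_Q^l\|_\cpp$, condition \eqref{eq:Ap} shows that both estimates are equivalences. This gives \eqref{eq:tail}. Applying Lemma~\ref{lem:cubes} to $\pp$ and to $\cpp$, and summing over $k$ and $l$, we obtain
\[ \Big\|\sum_{j\in\Gamma}|b_j|\Big\|_\pp\lesssim N^{1/p_-},\qquad
\Big\|\sum_{j\in\Gamma}|b_j^*|\Big\|_\cpp\lesssim N^{1-1/p_+}. \]
The second bound implies $\sum_\Gamma|\langle f,b_j^*\rangle|\lesssim N^{1-1/p_+}\|f\|_\pp$. This proves \eqref{eq:squeeze}, and the choice $f=\sum_\Gamma b_j$ gives the lower bound in \eqref{eq:bounds}.
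\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:wavelet}.

\begin{prop}\label{prop:sharp}
In both cases, $h_r(N)\gtrsim N^{1/p_-}$ and $h_l(N)\lesssim N^{1/p_+}$.
\end{prop}

\begin{proof}
Fix $N$ and $0<\epsilon<(p_+-1)/2$. Let $E$ be either $\{p<p_-+\epsilon\}$ or $\{p>p_+-\epsilon\}$, and take distinct density points $z_1,\dots,z_N$ of $E$. Choose $m$ so large that $\int_{3Q^{(m)}}|\psi_Q^1|^2\ge3/4$ for all $Q$. In case (b), require also that the last norm in \eqref{eq:tail} be at most $\epsilon/N$.

Let $Q_i\ni z_i$ be dyadic cubes, $D_i=3Q_i^{(m)}$ and $j_i=(1,Q_i)$. As the cubes shrink, the $D_i$ become disjoint and $|D_i\setminus E|/|Q_i|\to0$. Since $|\psi^1|^2$ is integrable, rescaling shows that eventually
\[ \int_{D_i\cap E}|b_{j_i}b_{j_i}^*|\,dx\ge\frac12. \]
In case (a), apply Lemma~\ref{lem:disjoint} to each choice of $E$ and let $\epsilon\to0$.

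In case (b), the sum $\sum b_{j_i}$ is within $\epsilon$ of $\sum b_{j_i}\chi_{D_i}$, and $\|b_{j_i}\chi_{D_i\cap E}\|_\pp\gtrsim1$ by H\"older's inequality. For the first choice of $E$, Lemma~\ref{lem:convex} gives $h_r(N)\ge cN^{1/(p_-+\epsilon)}-\epsilon$, with $c>0$ independent of $N$ and $\epsilon$. For the second choice, let $H=\{p>p_+-2\epsilon\}$. By \eqref{eq:tail} and \eqref{eq:chi},
\begin{equation}\label{eq:small}
\|b_{j_i}\chi_{D_i\setminus H}\|_\pp\lesssim\frac{\|\chi_{D_i\setminus H}\|_\pp}{\|\chi_{Q_i\cap E}\|_\pp}
\le\frac{|D_i|^{1/(p_+-2\epsilon)}}{|Q_i\cap E|^{1/(p_+-\epsilon)}}\longrightarrow0
\end{equation}
as $Q_i$ shrinks. Lemma~\ref{lem:convex}, applied on $H$, now gives $h_l(N)\le N^{1/(p_+-2\epsilon)}+2\epsilon$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leb}]
The estimate for $\Lambda_N$ follows from Theorem~\ref{thm:wavelet}, Proposition~\ref{prop:b} and Lemma~\ref{lem:leb}. For the second assertion, suppose that every $f\in\Lp$ has an expansion with bounded terms. By the uniform boundedness principle, $\|\psi_Q^l\|_\pp\|\psi_Q^l\|_\cpp\lesssim1$. We must deduce \eqref{eq:Ap}.

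We claim that the functions $\psi_Q^l$ with $|Q|\le1$ have no common zero. An integrable wavelet has mean zero, since otherwise the coefficients of $\chi_{[0,1)^n}$ would violate Bessel's inequality. So if $f\in C_c^1$ and $0<\gamma'<\min(\gamma,1)$, then $|\langle f,\psi_Q^l\rangle|\le C_f|Q|^{1/2+\gamma'/n}$. Also, $|\langle f,\psi_Q^l\rangle|\le\|f\|_2$. Use the first bound for $|Q|\le1$ and the second for $|Q|>1$. By \eqref{eq:decay} the expansion of $f$ converges absolutely and locally uniformly, hence to $f$ at every point, and the terms with $|Q|>1$ contribute at most $C\|f\|_2$. At a common zero $z$ we would have $|f(z)|\le C\|f\|_2$ for all $f\in C_c^1$, which is absurd.

The functions in the claim are continuous and are permuted by integer translations. By compactness there is $\eta>0$ such that on each cube of side at most $\eta$, one of them has modulus at least $\eta$. After a dyadic dilation, it follows that for every cube $R$ there are $l$ and $Q$ with $|\psi_Q^l|\gtrsim|R|^{-1/2}$ on $R$. Hence
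\[ \|\chi_R\|_\pp\|\chi_R\|_\cpp\lesssim|R|\,\|\psi_Q^l\|_\pp\|\psi_Q^l\|_\cpp\lesssim|R|.\qedhere \]
\end{proof}

\begin{remark}\label{rem:haar}
Some hypothesis is needed in Theorem~\ref{thm:wavelet}. On $\R$, let $p=3$ on the intervals $I_m=[m,m+2^{-m})$, $m\ge1$, and $p=2$ elsewhere. For $m\ge3N$ and $1\le i\le N$, the interval $Q_i=[m,m+2^{i-m})$ satisfies $\|\chi_{Q_i}\|_\pp\le2\|\chi_{I_m}\|_\pp$. The Haar functions of the $Q_i$ all have the same sign on $I_m$, so $h_r(N)\ge N/2$. Nevertheless, by Theorem~\ref{thm:all} this space has a greedy basis.
\end{remark}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We prove in turn the universal bounds \eqref{eq:all}, the existence of an optimal basis, and the necessity of $1<p_-\le p_+<\infty$.

\subsection*{The universal bounds}
It is convenient to work with
\[ u(x)=\frac12-\frac1{p(x)}, \]
which changes sign when $\pp$ is replaced by $\cpp$. The following proposition is the heart of the paper. Its proof is a quantitative form of the Kadec--Pe{\l}czy\'nski alternative~\cite{KP}. Splitting a basis according to the diagonal of a projection, and extracting disjoint pieces from a family of functions, are familiar devices; compare~\cite{CK,Dor,Sch}.

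\begin{prop}\label{prop:key}
Let $\mu$ be $\sigma$-finite, let $1\le p_-\le p_+<\infty$, and let $B$ be an unconditional basis of $\Lp(\mu)$, with $K$ as in \eqref{eq:unc}. There is a constant $C_0$ with the following property. Suppose that $0<\epsilon\le|s|/4$, that $\{|u-s|\le\epsilon\}$ contains $M$ disjoint sets of positive measure, and that $M^\epsilon\ge C_0$. Then
\[ h_r(N)\gtrsim N^{\frac12-s-2\epsilon},\qquad h_l(N)\lesssim N^{\frac12-s+2\epsilon}\qquad\text{for }N\le M^{1/7}. \]
Both $C_0$ and the implicit constants depend only on $K$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $K$. Note that $|s|\le\frac12+\epsilon$, so $\epsilon\le\frac16$ and $M\ge C_0$. Put
\[ E_-=\{u<s-2\epsilon\},\qquad E_0=\{|u-s|\le2\epsilon\},\qquad E_+=\{u>s+2\epsilon\}. \]
By Lemma~\ref{lem:disjoint}, it is enough to find $N$ indices $j$ and disjoint sets $F_j\subset E_0$ with $\int_{F_j}|b_jb_j^*|\,d\mu\ge1/8$. This goal is symmetric under duality. We will use only \eqref{eq:unc}, and will allow $p$ to be unbounded or infinite, so we may assume that $s>0$.

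\smallskip
\emph{Step 1: localization.} On the $k$th of the $M$ given sets choose $f_k$ and $g_k$ with $\|f_k\|_\pp\approx\|g_k\|_\cpp\approx1$ and $\langle f_k,g_k\rangle=1$. Let $c_{kj}=\langle f_k,b_j^*\rangle$ and $d_{kj}=\langle g_k,b_j\rangle$, so that $\sum_j|c_{kj}d_{kj}|\ge1$. Split the indices $j$ into classes $J_-,J_0,J_+$ so that
\[ \int_{E_i}|b_jb_j^*|\,d\mu\ge\frac13\qquad\text{for }j\in J_i. \]
By pigeonholing, there are $i\in\{-,0,+\}$, a set $A\subset\{1,\dots,M\}$ with $\#A\ge M/3$, and a finite set $J\subset J_i$, such that $\sum_{j\in J}|c_{kj}d_{kj}|\ge1/4$ for all $k\in A$. For $k\in A$ and $D\subset A$ define
\begin{gather*}
t_k=\chi_{E_i}\Big(\sum_{j\in J}|c_{kj}b_j|^2\Big)^{1/2},\qquad
t_k^*=\Big(\sum_{j\in J}|d_{kj}b_j^*|^2\Big)^{1/2},\\
T_D=\Big(\sum_{k\in D}t_k^2\Big)^{1/2},\qquad T_D^*=\Big(\sum_{k\in D}(t_k^*)^2\Big)^{1/2}.
\end{gather*}
The Cauchy--Schwarz inequality gives
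\begin{equation}\label{eq:pair}
\int t_kt_k^*\,d\mu\ge\frac1{12}.
\end{equation}
Let $\varepsilon_k,\varepsilon_j'$ be independent random signs. Two applications of Khintchine's inequality show that, pointwise,
\[ T_D\lesssim\E\Big|\sum_{j\in J}\varepsilon_j'\Big\langle\sum_{k\in D}\varepsilon_kf_k,b_j^*\Big\rangle b_j\Big|, \]
and similarly for $T_D^*$. We use \eqref{eq:unc}, and then Lemma~\ref{lem:convex} for the disjointly supported functions $f_k$ and $g_k$, to get
\begin{equation}\label{eq:TD}
\|T_D\|_\pp\lesssim(\#D)^{\frac12-s+\epsilon},\qquad\|T_D^*\|_\cpp\lesssim(\#D)^{\frac12+s+\epsilon}.
\end{equation}
Taking $D=\{k\}$ and using \eqref{eq:pair}, we see that $\|t_k\|_\pp\approx1$.

\smallskip
\emph{Step 2: $i=-$ is impossible.} Define $q\in(2,\infty)$ by $1/q=\frac12-s+2\epsilon$. If $i=-$, then $p\le q$ on the support of each $t_k$, and Lemma~\ref{lem:convex} gives
\[ \|T_A\|_\pp\ge\Big\|\Big(\sum_{k\in A}t_k^q\Big)^{1/q}\Big\|_\pp\gtrsim(\#A)^{\frac12-s+2\epsilon}. \]
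By \eqref{eq:TD} this forces $M^\epsilon\lesssim1$, which is false if $C_0$ is large.

\smallskip
\emph{Step 3: $i=+$ is impossible.} If $i=+$, then $E_+$ is not null, and on it $0\le1/p<\alpha:=\frac12-s-2\epsilon$. Let $m=(\#A)^{1/2}$. Form a random set $D\subset A$ by keeping each $k$ independently with probability $1/m$, so that $\E\,\#D=m$. Put $V=m^{-1/2}T_A$. Then $\E\,T_D^2=V^2$ pointwise, and since $s\ge4\epsilon$, \eqref{eq:TD} gives
\[ \|V\|_\pp\lesssim m^{\frac12-2s+2\epsilon}\le m^\alpha. \]
Let $y_k(x)=t_k(x)$ if $k\in D$ and $T_{D\setminus\{k\}}(x)^2\le2V(x)^2$, and let $y_k(x)=0$ otherwise. These two conditions are independent, and by Markov's inequality the second has probability at least $1/2$. So $\E\,y_k\ge t_k/(2m)$. Moreover, if some $y_k(x)\ne0$, then $T_D(x)^2\le t_k(x)^2+2V(x)^2$. Hence
\[ \Big(\sum_{k\in D}y_k^2\Big)^{1/2}\le\max_{k\in D}t_k+\sqrt2\,V, \]
and by Lemma~\ref{lem:convex} the right side has norm $\lesssim(\#D)^\alpha+m^\alpha$. Now \eqref{eq:pair}, the Cauchy--Schwarz and H\"older inequalities, and \eqref{eq:TD} yield
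\[ \frac m{24}\le\E\int\sum_{k\in D}y_kt_k^*\,d\mu
\lesssim\E\Big[\big((\#D)^\alpha+m^\alpha\big)(\#D)^{\frac12+s+\epsilon}\Big]\lesssim m^{1-\epsilon}. \]
The last step is Jensen's inequality, as $\alpha+\frac12+s+\epsilon=1-\epsilon$. Again we get $M^\epsilon\lesssim1$, a contradiction.

\smallskip
\emph{Step 4: concentration.} Thus $i=0$. Since $p>2$ on $E_0$, Lemma~\ref{lem:convex} gives $1\approx\|t_k\|_\pp^2\lesssim\sum_J|c_{kj}|^2$. Therefore $W:=\sum_{k\in A}\sum_{j\in J}|c_{kj}|^2\gtrsim M$. Define a probability $\pi$ on $J$ and a function $S$ by
\[ \pi_j=\frac1W\sum_{k\in A}|c_{kj}|^2,\qquad S=W^{-1/2}T_A=\chi_{E_0}\Big(\sum_{j\in J}\pi_j|b_j|^2\Big)^{1/2}. \]
By \eqref{eq:TD}, $\|S\|_\pp\lesssim M^{-s+\epsilon}$. Let $\tau=M^{1/3}$ and $H_j=\{x\in E_0:|b_j(x)|^2>\tau S(x)^2\}$. Then
\begin{equation}\label{eq:overlap}
\sum_{j\in J}\pi_j\chi_{H_j}\le\frac1\tau.
\end{equation}
Put $e_j=|b_j|\chi_{E_0\setminus H_j}$ and $\lambda=\tau^{s+2\epsilon}\|S\|_\pp$. Then $\lambda\lesssim M^{-(2s-5\epsilon)/3}\le M^{-\epsilon}$. On $E_0$ we have $e_j\le\tau^{1/2}S$, $p>2$ and $u\le s+2\epsilon$, so
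\[ \sum_{j\in J}\pi_j\Big(\frac{e_j}\lambda\Big)^{p}
\le\Big(\frac{\tau^{1/2}S}\lambda\Big)^{p-2}\Big(\frac S\lambda\Big)^2
=\Big(\frac{\tau^{u}S}\lambda\Big)^{p}\le\Big(\frac S{\|S\|_\pp}\Big)^{p}. \]
Where $p=\infty$ we have $u=1/2$, and the inequality between the first and last terms holds directly. Integrating and applying Young's inequality, we find that for large $C_0$,
\[ \sum_{j\in J}\pi_j\int e_j|b_j^*|\,d\mu
\le K\lambda\sum_{j\in J}\pi_j\big(\rho_\pp(e_j/\lambda)+\rho_\cpp(b_j^*/K)\big)\le2K\lambda\le\frac1{24}. \]
So the set $J'$ of those $j\in J$ with $\int e_j|b_j^*|\,d\mu\le1/12$ satisfies $\pi(J')\ge1/2$. Since $J\subset J_0$, we have $\int_{H_j}|b_jb_j^*|\,d\mu\ge1/4$ for all $j\in J'$.

\smallskip
\emph{Step 5: selection.} Choose $j_1,\dots,j_N$ independently according to $\pi$ conditioned on $J'$. By \eqref{eq:overlap} and the bound $\int|b_jb_j^*|\,d\mu\le2K^2$,
\[ \E\sum_{\nu\ne\kappa}\int_{H_{j_\kappa}}|b_{j_\nu}b_{j_\nu}^*|\,d\mu\le\frac{4K^2N^2}\tau\le4K^2M^{-1/21}\le\frac18 \]
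if $C_0$ is large. Fix a choice for which this sum is at most $1/8$. The sets $F_\nu=H_{j_\nu}\setminus\bigcup_{\kappa\ne\nu}H_{j_\kappa}$ are disjoint subsets of $E_0$, and $\int_{F_\nu}|b_{j_\nu}b_{j_\nu}^*|\,d\mu\ge1/8$. In particular they are not empty, so the indices $j_\nu$ are distinct.
\end{proof}

We can now prove \eqref{eq:all}. If $p=2$ a.e., every unconditional basis is equivalent to an orthonormal one, and there is nothing to prove. Otherwise, let $q\ne2$ belong to the essential range of $\pp$ and put $s=\frac12-\frac1q$. Lebesgue measure has no atoms, so Proposition~\ref{prop:key} applies for every small $\epsilon$ with $M$ as large as we please. Letting $\epsilon\to0$ gives $h_r(N)\gtrsim N^{1/q}$ and $h_l(N)\lesssim N^{1/q}$, uniformly in $q$. The infimum and supremum of such $q$ are $p_-^*$ and $p_+^*$. The bound for $\Lambda_N$ follows from Lemma~\ref{lem:leb}.

\subsection*{An optimal basis}
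We show that every exponent becomes regular after a change of density and a rearrangement.

\begin{prop}\label{prop:rearr}
Let $\Omega\subset\R^n$ have positive measure and let $p_+(\Omega)<\infty$. Then $\Lp(\Omega)$ is isometric to $L^\qq([0,1))$ for an exponent $\qq$ such that $p_-(\Omega)\le q(x)\le p_+(\Omega)$ and, for all dyadic intervals $I\subset[0,1)$,
\begin{equation}\label{eq:log}
q_+(I)-q_-(I)\lesssim\frac1{\log(e/|I|)}.
\end{equation}
\end{prop}

\begin{proof}
Starting from $\A_0=\{\Omega\}$, form partitions $\A_k$ by cutting each $A\in\A_{k-1}$ in two and discarding null pieces. At odd steps, cut according to whether $p\le\frac12(p_-(A)+p_+(A))$. At even steps, cut by the next cube in a fixed enumeration of the dyadic cubes. These partitions generate the measurable sets up to null sets, and $p_+(A)-p_-(A)\lesssim2^{-k/2}$ for $A\in\A_k$.

Let $\nu$ be a probability measure on $\Omega$ equivalent to Lebesgue measure, and let $\delta_k=4^{-k^2}$. We assign to each $A\in\A_k$ a mass $m(A)$ that is a positive multiple of $\delta_k$, beginning with $m(\Omega)=1$. If $A\in\A_{k-1}$ is not divided, it keeps its mass. If it is divided into $A'$ and $A''$ with $\nu(A')\le\nu(A'')$, let $m(A')$ be $m(A)\nu(A')/\nu(A)$ rounded up to a multiple of $\delta_k$, and let $m(A'')=m(A)-m(A')$. Since $m(A)\nu(A'')/\nu(A)\ge\delta_{k-1}/2$,
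\[ \frac{m(A'')}{\nu(A'')}\ge(1-\eta_k)\frac{m(A)}{\nu(A)},\qquad\text{where }\eta_k=\frac{2\delta_k}{\delta_{k-1}}=8\cdot16^{-k}\le\frac12. \]
Thus the functions $v_k=\sum_{A\in\A_k}m(A)\nu(A)^{-1}\chi_A$ satisfy $v_k\ge(1-\eta_k)v_{k-1}$ and $\int v_k\,d\nu=1$. Consequently $\|v_k-v_{k-1}\|_{L^1(\nu)}\le2\eta_k$, and $v_k$ converges in $L^1(\nu)$ to a function $v\ge\prod(1-\eta_k)>0$. The measure $d\mu=v\,d\nu$ is equivalent to Lebesgue measure, and $\mu(A)=m(A)$ for $A\in\bigcup\A_k$. By a change of density, $\Lp(\Omega)$ is isometric to $\Lp(\mu)$.

Choose nested partitions $\{I_A\}_{A\in\A_k}$ of $[0,1)$ into intervals of length $m(A)$, with the same inclusions as the sets $A$. Their mesh tends to $0$, because $\mu$ has no atoms. The functions $\sum_{A\in\A_k}p_-(A)\chi_{I_A}$ converge uniformly to an exponent $\qq$ with $p_-(A)\le q\le p_+(A)$ on $I_A$. By uniform convergence, $\int_At^{p(x)}\,d\mu=\int_{I_A}t^{q(x)}\,dx$ for all $t\geq0$. Hence the linear map $\chi_A\mapsto\chi_{I_A}$ is an isometry between dense subspaces of $\Lp(\mu)$ and $L^\qq([0,1))$.

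Finally, for $A\in\A_k$ the endpoints of $I_A$ lie in $\delta_k\Z$. So a dyadic interval with $\delta_{k+1}<|I|\le\delta_k$ is contained in one of them, and $q_+(I)-q_-(I)\lesssim2^{-k/2}\lesssim(k+1)^{-2}$. This is \eqref{eq:log}.
\end{proof}

The next lemma is the dyadic form of two standard arguments: Diening's estimate for the maximal operator and Rubio de Francia extrapolation (see~\cite{CF,DHHR}).

\begin{lemma}\label{lem:haar}
If $1<q_-\le q_+<\infty$ and \eqref{eq:log} holds, then the Haar system is an unconditional basis of $L^\qq([0,1))$.
\end{lemma}

\begin{proof}
Let $\M$ be the dyadic maximal operator on $[0,1)$, and write $f_I$ for the average of $f$ on $I$. Suppose $f\ge0$ and $\|f\|_\qq\le1$. Put $a(x)=q(x)/q_-$ and $h=1+f^{a(\cdot)}$. Then $\|h\|_{q_-}\le2$, and so $1\le h_I\le2/|I|$. By Jensen's inequality and \eqref{eq:log}, for a.e.\ $x\in I$,
\[ (f_I)^{a(x)}\le(h_I)^{a(x)/a_-(I)}\le(2/|I|)^{q_+(I)-q_-(I)}h_I\lesssim h_I. \]
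Hence $\rho_\qq(\M f)\lesssim\int(\M h)^{q_-}\lesssim1$, and $\M$ is bounded on $L^\qq$. Since $q'(\cdot)$ also satisfies \eqref{eq:log}, it is bounded on $L^{q'(\cdot)}$ as well. Let $C$ bound both operator norms.

Given $\|f\|_\qq=\|g\|_{q'(\cdot)}=1$, let $U=\sum_{k\ge0}(2C)^{-k}\M^k|f|$, and define $V$ from $g$ in the same way. Then $|f|\le U$, $\|U\|_\qq\le2$ and $\M U\le2CU$, and likewise for $V$. So $w=V/U$ satisfies $w_I(w^{-1})_I\le4C^2$ for all dyadic $I$. For such weights the Haar multipliers $T$ with coefficients of modulus at most $1$ are bounded on $L^2(w\,dx)$, with a bound depending only on $C$~\cite{Wit}. Therefore, for any such $T$ of finite rank,
\[ |\langle Tf,g\rangle|\lesssim\Big(\int|f|^2w\Big)^{1/2}\Big(\int|g|^2w^{-1}\Big)^{1/2}\le\int UV\le8. \]
As the Haar functions span a dense subspace, the lemma follows.
\end{proof}

Now let $1<p_-\le p_+<\infty$. We may assume that $\Omega=\{p\ne2\}$ has positive measure. Let $\qq$ be the exponent given by Proposition~\ref{prop:rearr} and put $Y=L^\qq([0,1))$. By Lemma~\ref{lem:haar} the Haar system is unconditional in $Y$. The proof of Proposition~\ref{prop:a} applies to it unchanged, the constant function affecting only the constants. Thus $h_r(N)\lesssim N^{1/p_-^*}$ and $h_l(N)\gtrsim N^{1/p_+^*}$.

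Since $L^{q_+}\subset Y\subset L^{q_-}$, Khintchine's inequality shows that the Rademacher functions span a complemented copy of $\ell^2$ in $Y$. Hence $Y\oplus\ell^2\cong Y$, and so
\[ \Lp(\R^n)\cong Y\oplus L^2(\{p=2\})\cong Y. \]
The normalized image of the Haar system is an unconditional basis of $\Lp(\R^n)$ with the same bounds. By Lemma~\ref{lem:leb}, it satisfies all three inequalities in \eqref{eq:all} in the reverse direction.

\subsection*{The endpoints}
The following proposition completes the proof of Theorem~\ref{thm:all}. Its second part adapts Pe{\l}czy\'nski's argument for $L^1$ (see~\cite{AK}).

\begin{prop}\label{prop:end}
If $p_+=\infty$, then $\Lp(\mu)$ is not separable. If $p_-=1$, then $\Lp(\R^n)$ has no unconditional basis.
\end{prop}

\begin{proof}
If $p_+=\infty$, take disjointly supported unit vectors $f_k$, $k\geq1$, with $p\ge k$ on the support of $f_k$. For every set $A$ of positive integers, $\rho_\pp(\frac12\sum_Af_k)\le1$. These uncountably many sums $\sum_Af_k$ are at distance at least $1$ from each other.

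Suppose that $p_-=1$, $p_+<\infty$ and \eqref{eq:unc} holds. Fix $m$ and let $A_0=\{p\le1+1/m\}$. After a change of density, which does not affect $K$, we have a nonatomic measure with $\mu(A_0)=1$. We choose sets $A_0\supset A_1\supset\dots\supset A_m$ with $\mu(A_k)=2^{-k}$, and put $d_k=2^k\chi_{A_k}-2^{k-1}\chi_{A_{k-1}}$. Given $A_{k-1}$, any Rademacher sequence $(r_i)$ on it is weakly null in $\Lp$. Taking $A_k=\{r_i=1\}$ with $i$ large, we can make $d_k=2^{k-1}r_i$ lie within $2^{-k}$ of a finite combination of basis elements not used at earlier steps. Then
\[ \Big\|\sum_{k=1}^m(-1)^kd_k\Big\|_\pp\le K\Big(\Big\|\sum_{k=1}^md_k\Big\|_\pp+1\Big)+1\le4K+1, \]
because $\sum d_k=2^m\chi_{A_m}-\chi_{A_0}$ has norm at most $3$ by \eqref{eq:chi}. However, the alternating sum has modulus at least $2^{k-1}$ on $A_{k-1}\setminus A_k$. Its $L^1(\mu)$ norm is thus at least $m/2$, and H\"older's inequality gives $m/4\le4K+1$. This fails for large $m$.
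\end{proof}

\begin{remark}\label{rem:sharp}
Condition \eqref{eq:Ap} implies $p_\pm^*=p_\pm$. Indeed, if $p_-\ne p_-^*$, then $p_-=2<p_-^*$, and both $E=\{p=2\}$ and its complement have positive measure. By the density theorem and continuity, there are arbitrarily small cubes with $|Q\cap E|=|Q|/2$. For these, \eqref{eq:chi} gives $\|\chi_Q\|_\pp\|\chi_Q\|_\cpp\ge(|Q|/2)^{1/p_-^*+1/2}$, contradicting \eqref{eq:Ap}. The case of $p_+$ is dual.

The bounds \eqref{eq:all} do not extend to conditional bases. We have seen that for $1<p_-\le p_+<\infty$ the space $\Lp(\R^n)$ has a basis and a complemented copy of $\ell^2$. Any such space has an almost greedy (that is, quasi-greedy and democratic) basis~\cite[Section~7]{DKK}, and such a basis satisfies $\Lambda_N\lesssim\log(N+1)$~\cite{GHO}.
\end{remark}

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:greedy}

We need two further known results. The first is Nakano's theorem (\cite{Nak}; see also~\cite[Section~3]{AADK}): for $1\le q<\infty$, we have $\ell^{(p_k)}=\ell^q$ if and only if
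\begin{equation}\label{eq:nakano}
\sum_{p_k\ne q}c^{\,|1/p_k-1/q|^{-1}}<\infty\qquad\text{for some }0<c<1.
\end{equation}
The second is due to Edelstein and Wojtaszczyk~\cite{EW}. If $q\ne2$, every unconditional basis of $\ell^q\oplus\ell^2$ splits into two parts that span copies of $\ell^q$ and $\ell^2$; consequently this space has no greedy basis.

The spaces $\ell^q$ and $L^q[0,1]$ in the statement have greedy bases~\cite{Tem}, and (i) is immediate from Theorem~\ref{thm:all}. So suppose that $\Lp(\mu)$ has a greedy basis. By Proposition~\ref{prop:end}, $p_+<\infty$. Write $\varphi=h_r\approx h_l$.

\begin{lemma}\label{lem:count}
Let $1\le q\le p_+$ and $s_0=\frac12-\frac1q$. Let $M(\delta)$ be the supremum of the number of disjoint sets of positive measure contained in $\{\delta<|u-s_0|\le2\delta\}$. Then $M(\delta)^\delta$ stays bounded as $\delta\to0$.
\end{lemma}

\begin{proof}
The set in question is covered by the four sets $\{|u-s|\le\delta/4\}$ with $s-s_0=\pm5\delta/4$ or $\pm7\delta/4$. If the lemma fails, there are therefore $\delta_k\to0$, numbers $s_k$ with $\delta_k\le|s_k-s_0|\le2\delta_k$, and integers $M_k$ with $M_k^{\delta_k}\to\infty$, such that $\{|u-s_k|\le\delta_k/4\}$ contains $M_k$ disjoint sets of positive measure. Whether or not $s_0=0$, we have $|s_k|\ge\delta_k$ for large $k$. So Proposition~\ref{prop:key} applies with $\epsilon=\delta_k/4$, and gives, uniformly in $k$,
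\[ N^{\frac12-s_k-\frac{\delta_k}2}\lesssim\varphi(N)\lesssim N^{\frac12-s_k+\frac{\delta_k}2},\qquad N\le M_k^{1/7}. \]
Fixing $N$ and letting $k\to\infty$, we get $\varphi(N)\approx N^{\frac12-s_0}$ for all $N$. Substitute this back with $N=N_k=\lfloor M_k^{1/7}\rfloor$. Since $|s_k-s_0|\ge\delta_k$, we obtain $N_k^{\delta_k/2}\lesssim1$, contradicting $M_k^{\delta_k}\to\infty$.
\end{proof}

By the lemma, for each $q\in[1,p_+]$ there are $\delta_0>0$ and $C>1$ such that $M(\delta)\le C^{1/\delta}$ for $\delta\le\delta_0$. Thus the set $\{0<|u-s_0|\le2\delta_0\}$ is a countable union of atoms. Summing over $\delta=2^{-i}\delta_0$ shows that the values of $p$ on these atoms satisfy \eqref{eq:nakano} for any $c<C^{-2}$. A change of density gives each atom mass $1$. Hence, for every measurable $\Omega'\subset\{|u-s_0|\le2\delta_0\}$, the space $\Lp(\Omega')$ is isomorphic to a classical $L^q$ space.

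By the compactness of $[1,p_+]$, we can partition $\Omega$ into finitely many such sets $\Omega_i$, with distinct exponents $q_i$ and corresponding values $s_i=\frac12-\frac1{q_i}$. Then
\[ \Lp(\mu)\cong\bigoplus_iL^{q_i}(\mu_i). \]
Suppose that the $i$th summand is infinite dimensional and $q_i\ne2$. For each $\epsilon>0$ the set $\Omega_i\cap\{|u-s_i|>\epsilon\}$ is a finite union of atoms, so $\{|u-s_i|\le\epsilon\}$ contains arbitrarily many disjoint sets of positive measure. Proposition~\ref{prop:key} then gives $\varphi(N)\approx N^{1/q_i}$. So there is at most one such summand.

A separable, infinite dimensional $L^q$ space is isomorphic to $\ell^q$ or to $L^q[0,1]$, and it absorbs finite dimensional summands. Therefore $\Lp(\mu)$ is isomorphic to $\ell^2$ or, for some $q\ne2$, to one of
\[ \ell^q,\qquad L^q[0,1],\qquad\ell^q\oplus\ell^2,\qquad L^q[0,1]\oplus\ell^2. \]
The third space has no greedy basis. The second and fourth have no unconditional basis if $q=1$, by Proposition~\ref{prop:end}, and are isomorphic to each other if $q>1$. This proves the main assertion.

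For counting measure each summand equals $\ell^{q_i}(\Omega_i)$. Since $\ell^q\oplus\ell^2$ is excluded, exactly one $\Omega_i$ is infinite, and then $\ell^{(p_k)}=\ell^{q_i}$. This proves (ii). \qed

\section{Weighted Variable Lebesgue Spaces}\label{sec:weights}

Let $0<w<\infty$ a.e., and let $\Lp(w)$ be the space with norm $\|fw\|_\pp$. It is isometric to $\Lp(\R^n)$, so Theorem~\ref{thm:all} holds in it for every $w$. For wavelets, \cite[Theorem~4.1]{CHM} requires the maximal operator to be bounded on both $\Lp(w)$ and $L^\cpp(w^{-1})$. This too can be dropped.

\begin{theorem}\label{thm:weighted}
Let $1<p_-\le p_+<\infty$ and let $\Psi$ be an orthonormal wavelet family. Suppose that either $\Psi$ is an unconditional basis of $\Lp(w)$, or $\Psi$ satisfies \eqref{eq:decay} and $\|w\chi_Q\|_\pp\|w^{-1}\chi_Q\|_\cpp\lesssim|Q|$ for all cubes $Q$. Then \eqref{eq:main} holds in $\Lp(w)$, and $\Lambda_N\approx N^{1/p_--1/p_+}$ if $p_-<p_+$.
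\end{theorem}

\begin{proof}
We work in $\Lp(\R^n)$ with the system $b_j=w\psi_Q^l/\|w\psi_Q^l\|_\pp$, $b_j^*=\|w\psi_Q^l\|_\pp\,w^{-1}\psi_Q^l$. As in \eqref{eq:bj}, $|b_jb_j^*|=|\psi_Q^l|^2$, and this identity is all that was used about the system in case (a).

In case (b), insert a factor $w$ in every $\Lp$ norm, and a factor $w^{-1}$ in every $L^\cpp$ norm, of characteristic functions and wavelets. Lemma~\ref{lem:cubes} and Proposition~\ref{prop:b} rest only on H\"older's inequality, Lemma~\ref{lem:convex} and the Muckenhoupt condition, so their proofs are unchanged; the pointwise bound in \eqref{eq:tail} becomes $|b_j|\lesssim w/\|w\chi_Q\|_\pp$.

It remains to check \eqref{eq:small}. There \eqref{eq:chi} is now applied to the measure $W\,dx$, where $W=w^{\pp}$ is locally integrable. Choose the points $z_i\in E$ to be Lebesgue points of $W$ and of $W\chi_E$, with $0<W(z_i)<\infty$. As $Q_i$ shrinks, both $\int_{D_i}W$ and $\int_{Q_i\cap E}W$ are comparable to $|Q_i|$, so the quotient in \eqref{eq:small} still tends to $0$. The estimate for $\Lambda_N$ follows from Lemma~\ref{lem:leb}.
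\end{proof}

\end{document}
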